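\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Hypothesis}{Hypothesis}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\e}{\epsilon}
\newcommand{\si}{\sigma}
\newcommand{\om}{\omega}
\newcommand{\al}{\alpha}
\newcommand{\La}{\Lambda}
\newcommand{\cL}{\mathcal L}
\newcommand{\cG}{\mathcal G}
\newcommand{\cS}{\mathcal S}
\newcommand{\cK}{\mathcal K}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cR}{\mathcal R}
\newcommand{\ip}[1]{\langle #1\rangle}

\title{On the convergence in total variation of stationary solutions in the Smoluchowski--Kramers approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

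\begin{abstract}
We study the invariant measure of a semi-linear damped wave equation with mass $\mu$, driven by a spatially colored additive noise with power-law spectrum. In dimension $d\le3$, we prove that its first marginal converges in total variation, at rate $\mu$, to the invariant measure of the limiting heat equation. The joint law of position and rescaled velocity converges at rate $\sqrt\mu$. Neither rate can be improved. The restriction on the dimension is also sharp: for every $d\ge4$ there are linear equations for which the first marginal is singular with respect to its weak limit, for every $\mu>0$. The proof rests on an exact formula for the error in terms of the stationary probability current and the curl of the drift.
\end{abstract}

\section{Introduction}

Let $D\subset\R^d$ be a smooth, bounded and connected domain. The subject of this paper is the equation
\begin{equation}\label{wave}
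\mu\,\partial_t^2u=\Delta u-\partial_tu+b(\xi,u)+\partial_tw^Q,\qquad u|_{\partial D}=0,
\end{equation}
where $w^Q$ is a Wiener process in $H=L^2(D)$ with covariance $Q^2$. It describes an elastic medium of density $\mu$ under friction and random forcing. When $\mu\to0$, its solutions approach on bounded time intervals those of
\begin{equation}\label{heat}
\partial_tu=\Delta u+b(\xi,u)+\partial_tw^Q,\qquad u|_{\partial D}=0.
\end{equation}
This is the Smoluchowski--Kramers approximation, established by Cerrai and Freidlin \cite{CF}.

We compare the invariant measure $\nu$ of \eqref{heat} with the first marginal $\Pi_1\nu_\mu$ of the invariant measure $\nu_\mu$ of \eqref{wave}. For gradient systems the two are equal \cite{CF}. For colored noise they differ in general, and Cerrai and Glatt-Holtz \cite[Theorem 5.1]{CGH} proved that $\Pi_1\nu_\mu\to\nu$ in a Wasserstein distance, without a rate. Their theorem covers Lipschitz non-linearities whose slope stays below the first Dirichlet eigenvalue and, for $d=1$, non-linearities of at most cubic growth. It was extended by Nguyen \cite{N} to sub-quadratic growth for $d=2,3$, and by Cerrai and Xie \cite{CX} to state dependent friction. On bounded time intervals, Br\'ehier and Lei \cite{BL} obtained strong and weak rates of order up to $\sqrt\mu$, the latter for smooth observables. In finite dimension, quantitative Wasserstein bounds for the invariant measures are proved in \cite{MR} and \cite{LLX}. The rate in \cite{LLX} is $\sqrt\mu\,|\log\mu|$. Stationary densities are compared in \cite{MSV}, in finite dimension and in a different scaling.

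\medskip

In infinite dimension, convergence in a Wasserstein distance leaves open the possibility that $\Pi_1\nu_\mu$ and $\nu$ live on disjoint sets. We show that this does happen under the hypotheses of \cite{CGH}, both for $d\ge4$ and for degenerate or very smooth noise. On the other hand, for $d\le3$ and $Q$ of the type $(-\Delta)^{-s/2}$, with $s$ in a suitable range, we prove that
\begin{equation}\label{intro}
\|\Pi_1\nu_\mu-\nu\|_{TV}\le c\,\mu,\qquad
\|\hat\nu_\mu-\nu\otimes\mathcal N(0,Q^2/2)\|_{TV}\le c\sqrt\mu,
\end{equation}
where $\hat\nu_\mu$ is the stationary law of $(u,\sqrt\mu\,\partial_tu)$. Both exponents are optimal. The first bound holds with an exponential weight, so it also gives the rate $\mu$ in the distances of \cite{CGH}. We allow the same growth of $b$ as in \cite{CGH} and need no smallness of its slope. We do ask more than \cite{CGH} of the noise, and of the smoothness and boundary behavior of $b$.

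\medskip

As in \cite{CGH}, the mixing of \eqref{heat} reduces the problem to a bounded time interval. As in Stein's method (see \cite{LLX}), we then estimate the mean of $\cL_0\psi$ under $\Pi_1\nu_\mu$, where $\cL_0$ is the generator of \eqref{heat}. The main point is that this mean equals $\mu$ times the sum of two explicit terms. The first contains the stationary probability current. The second is a stochastic integral of the curl of the drift. This integral has size at least $\mu^{-1/2}$, but its leading part is antisymmetric and vanishes against the Hessian of $\psi$.

Some of our tools come from other problems. The entropy identity for the current is a kinetic version of the estimate in \cite{BR}. To bound the current for $d=2,3$, we subtract from the drift the gradient of a renormalized energy of the kind used in \cite{OT,GOTW,FT} to prove quasi-invariance of Gaussian measures. Our integration by parts on a short time window is related to those in \cite{Dr,DR}.

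\medskip

{\em Organization of the paper:} Section \ref{s2} contains the hypotheses and the finite dimensional setting in which we work. Section \ref{s3} treats the linear equation, and Section \ref{s4} collects what we need about \eqref{wave} and \eqref{heat}. In Section \ref{s5} we state the results and reduce \eqref{intro} to two estimates. The main one is proved in Section \ref{s6}. The lemmas on which both depend are proved in Sections \ref{s7}, \ref{s8} and \ref{s9}. Section \ref{s10} deals with optimality, and Appendix \ref{app} with ergodicity.

\section{Assumptions and notations}\label{s2}

Let $A$ be the Dirichlet Laplacian in $H$, with $Ae_k=-\al_ke_k$ and $\al_1\le\al_2\le\dots$. We set $\La=(-A)^{1/2}$ and $\om_k=\sqrt{\al_k}$. The space $H^\beta$ has norm $|u|_\beta=|\La^\beta u|$, where $|\cdot|$ is the norm of $H$, and $\cH_\beta=H^\beta\times H^{\beta-1}$. We write $\|\cdot\|$ for the operator norm and $\|\cdot\|_2$, $\ip{\cdot,\cdot}_2$ for the Hilbert--Schmidt norm and product. The projection on $H_n=\mathrm{span}\{e_1,\dots,e_n\}$ is $\pi_n$, and the projection on the modes with $\om_k\le N$ is $E_N$. Finally, $w^Q=Qw$, where $w$ is a cylindrical Wiener process.

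\begin{Hypothesis}\label{H1}
We have $d\le3$ and $Qe_k=\lambda_ke_k$, where $c^{-1}\om_k^{-s}\le\lambda_k\le c\,\om_k^{-s}$ and
\[\max(d/2,\,d-1)<s<5/2.\]
If $d\ge2$, then $\lambda_k\om_k^s$ does not depend on $k$.
\end{Hypothesis}

After multiplying $u$ by a constant, we may assume that $Q=\sqrt2\,\La^{-s}$ if $d\ge2$. Primes on $b(\xi,y)$ denote derivatives in $y$, and $B(u)=b(\cdot,u)$.

\begin{Hypothesis}\label{H2}
\begin{enumerate}
\item The function $b$ is smooth on $\bar D\times\R$, all its derivatives have polynomial growth, and $b'\le L_b$ for some $L_b\ge0$. For some $\lambda\in[1,3]$,
\[|b|+|\nabla_\xi b|\le c(1+|y|^\lambda),\qquad |b'|\le c(1+|y|^{\lambda-1}).\]
\item If $\lambda=1$, then $y\,b\le c_1y^2+c$ for some $c_1<\al_1$. If $\lambda>1$, then $d=1$ and $y\,b\le-c_1|y|^{\lambda+1}+c$ for some $c_1>0$.
\item On $\partial D$ we have $b(\cdot,0)=0$. If $s>2$, then $b''(\cdot,0)$ and the normal derivative of $b'(\cdot,0)$ also vanish on $\partial D$.
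\end{enumerate}
\end{Hypothesis}

\begin{Remark}{\em
For every $m\in\R$, Hypothesis \ref{H2} holds for $b=m\sin y$ and, if $d=1$, for $b=my-y^3$. We do not treat super-linear $b$ for $d=2,3$, or the range $3/2<s\le2$ for $d=3$.}
\end{Remark}

We now fix some exponents. Take $\si\in(0.5,0.51)$ with $\si<s$, and with $s-\si>3/2$ if $s>2$. Take $r$ such that
\[\max(1,\,d/2,\,s-\si)<r<\min(5/2,\,s+1-d/2),\qquad r>s\ \text{ if }d=1,\qquad r<2\ \text{ if }d\ge2.\]
Let $\varrho=\max(s-\si,\min(r,5/4))$. Then $\max(1,d/2)<\varrho<2$ and $\varrho\le r$. Moreover $\varrho<3/2$ if $s\le2$, and $\varrho>3/2$ if $s>2$. Finally, take $\kappa\in(0,0.01)$ such that
\[2\kappa<\varrho-d/2,\qquad \si_1:=\si+\kappa<s.\]

We write $\ip u=1+|u|_r$. Unless otherwise stated, $c$ and $q$ are constants that may change from line to line and do not depend on $\mu$ or $n$. Recall that $H^\beta=W^{\beta,2}(D)\cap W^{1,2}_0(D)$ for $1\le\beta<5/2$, and that $W^{r,2}(D)$ is an algebra. The usual composition estimates (see \cite{RS}), interpolation and duality give
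\begin{equation}\label{prod}
|B(u)|_r+\|b'(\cdot,u)\|_{W^{r,2}}+\|b''(\cdot,u)\|_{W^{r,2}}\le c\ip u^q,\qquad
|Vf|_\beta\le c\|V\|_{W^{r,2}}|f|_\beta\quad(|\beta|\le r).
\end{equation}

By the Galerkin versions of \eqref{wave} and \eqref{heat} we mean the equations in $H_n$ with $B$ and $Q$ replaced by $\pi_nB$ and $\pi_nQ$. The value $n=\infty$ refers to the original equations. For a constant $a\ge1$, chosen in Section \ref{s3}, we set
\[\e=\sqrt\mu,\quad S=\sqrt2\,Q^{-1},\quad x=Su,\quad p=\e\,\partial_tx,\quad \Gamma=a-A,\quad F(x)=S\pi_n(B(u)+au).\]
Functions of $u$ are identified with functions of $x$. Note that $|x|_{\beta-s}$ is comparable to $|u|_\beta$. With $\mathsf f(x)=-\Gamma x+F(x)$, the Galerkin equations become
\[\mu\ddot x+\dot x=\mathsf f(x)+\sqrt2\,\pi_n\dot w,\qquad\mu\ge0,\]
and their generators are
\[\cL_\mu=\mu^{-1}(\Delta_p-p\cdot\nabla_p)+\e^{-1}(p\cdot\nabla_x+\mathsf f\cdot\nabla_p),\qquad \cL_0=\Delta_x+\mathsf f\cdot\nabla_x.\]
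Let $V=b'(\cdot,u)+a$ and $V_{jk}=\ip{Ve_k,e_j}$. Then $F'(x)=S\pi_nVS^{-1}$, so that
\begin{equation}\label{Fprime}
|F'(x)h|_\beta\le c\ip u^q|h|_\beta,\qquad -s\le\beta\le r-s.
\end{equation}
This range contains $-\si$ and $-\si_1$. It contains $0$ if $d=1$, and $-1$ if $d\ge2$. The curl of the drift is the antisymmetric matrix
\begin{equation}\label{curl}
\Omega=F'-F'^{\,T},\qquad \Omega_{jk}=\Big(\frac{\lambda_k}{\lambda_j}-\frac{\lambda_j}{\lambda_k}\Big)V_{jk}.
\end{equation}

\section{The linear propagator $G(t)$}\label{s3}

For $0<\mu\le1/a$, let $G(t)$ be the diagonal operator whose entries solve
\[\mu\ddot G_k+\dot G_k+(\al_k+a)G_k=0,\qquad G_k(0)=0,\quad\mu\dot G_k(0)=1.\]
For $\mu=0$ we set $G(t)=e^{-t\Gamma}$.

\begin{Lemma}\label{kernel}
Let $\beta_k=\min(\al_k+a,1/\mu)$. There is an absolute constant $c_0\in(0,1/2)$ such that
\[|G_k(t)|\le c\min\big(1,(\mu\al_k)^{-1/2}\big)e^{-c_0\beta_kt},\qquad
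|\dot G_k(t)|\le c\,\mu^{-1}e^{-c_0t/\mu}+c\,\beta_ke^{-c_0\beta_kt}.\]
Moreover, $\int_0^\delta G_k^2\,dt\ge c^{-1}\min(\delta,\al_k^{-1})$ for $\delta\ge\mu$.
\end{Lemma}

\begin{proof}
Let $\al=\al_k+a$. If $\mu\al\le1/8$, then
\[G_k(t)=\frac{e^{-r_-t}-e^{-r_+t}}{\mu(r_+-r_-)},\qquad \al\le r_-\le2\al,\quad \frac1{2\mu}\le r_+\le\frac1\mu,\quad \frac1{\sqrt2}\le\mu(r_+-r_-)\le1.\]
The upper bounds follow, and $G_k$ is bounded below on $[m/2,m]$, where $m=\min(\delta,1/\al)\ge\mu$. If $\mu\al\ge1$, then $G_k(t)=\vartheta^{-1}e^{-t/2\mu}\sin(\vartheta t/\mu)$, with $\vartheta=(\mu\al-1/4)^{1/2}$. The upper bounds are again clear, and the lower bound comes from the interval $[0,\mu]$. In the variable $t/\mu$, the remaining values of $\mu\al$ give a compact family of exponentially stable equations.
\end{proof}

We fix $a$ so that $\bar a:=c_0a/2=4L_b+7$. Since $\beta_k\ge a$, the lemma gives
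\begin{equation}\label{Gbounds}
\|\La^\theta G(t)\|\le c\,(t+\mu)^{-\theta/2}e^{-\bar at}\quad(0\le\theta\le1),\qquad
\|\dot G(t)\|\le c\,(t+\mu)^{-1}e^{-\bar at}.
\end{equation}
The first bound also holds for $\mu=0$. Next, for $j>k$ we define
\[W_{jk}=\dot G_jG_k-G_j\dot G_k,\qquad \theta_{jk}=1-\om_k/\om_j.\]

\begin{Lemma}\label{wronski}
Let $\phi(t)=\mu^{-1}e^{-c_0t/\mu}+t^{-1+\kappa/2}e^{-t}$, so that $\int_0^\infty\phi\,dt\le c$. Then
\[\|\La^{-\kappa}\dot G(t)\|\le c\,\phi(t),\qquad |W_{jk}(t)|\le c\,\theta_{jk}\,\om_j^\kappa\,\phi(t).\]
\end{Lemma}

\begin{proof}
We have $\beta_ke^{-c_0\beta_kt}\le c\,\om_k^\kappa\phi(t)$. This gives the first bound, and the second one if $\om_j\ge2\om_k$. Otherwise we use $\mu\dot W_{jk}+W_{jk}=-(\al_j-\al_k)G_jG_k$ and $W_{jk}(0)=0$. By Lemma \ref{kernel}, the right side is at most $c\,\theta_{jk}\beta_ke^{-c_0\beta_kt}$ in modulus. Since $c_0\beta_k\le1/(2\mu)$, the same is true of $W_{jk}$.
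\end{proof}

The stationary solution of the linear problem is $z(t)=\int_{-\infty}^tG(t-t')\pi_nQ\,dw(t')$. For every $\mu$, the law of $Sz(t)$ is $\gamma:=\mathcal N(0,\pi_n\Gamma^{-1})$, and that of $\e\dot z(t)$ is $\mathcal N(0,\pi_nQ^2/2)$. Also,
\[\E\ip{z(t)-z(0),e_k}^2=\lambda_k^2\int_0^tG_k\,dt'\le c\,\lambda_k^2\min(t,\al_k^{-1}),\qquad k\le n.\]
Recall that $r<s+1-d/2$, and that $H^{s+1}\subset C^{1,\vartheta}(\bar D)$ for some $\vartheta>0$. Kolmogorov's criterion, in time and in space, yields
\begin{equation}\label{zbound}
\E\Big[\sup_{0\le t\le1}|z(t)|_r^q+|z(0)|_{C^1}^q+|\e\dot z(0)|_{r-1}^q\Big]\le c_q,\qquad q\ge1.
\end{equation}

\section{Preliminary results on equations \eqref{wave} and \eqref{heat}}\label{s4}

From now on $\mu\le\mu_0$, where $\mu_0\le1/a$ is small enough. If $\lambda=1$, we require in particular that $\mu_0\sup|b'|^2\le1$. Let $P_t$ be the transition semigroup of \eqref{heat} in $H$, and $P^n_t$ its Galerkin version. The following bounds are proved in Section \ref{s9}.

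\begin{Lemma}\label{moments}
There is $\eta_0>0$ such that the following holds for all $n\le\infty$ and $q\ge1$. Every stationary $\cH_1$-valued solution of the wave equation satisfies
\[\E\Big[e^{\eta_0|u(0)|^2}+\sup_{0\le t\le1}\ip{u(t)}^q+|u(0)-z(0)|_{r+1}^q+|u(0)|_{C^1}^q+|\e\dot u(0)|_{r-1}^q\Big]\le c_q,\]
and such a solution exists if $n<\infty$. The solution of the heat equation starting from $u_0$ satisfies, for $0<\eta\le\eta_0$ and some $q'$ depending on $q$,
\[\E e^{\eta|u(t)|^2}\le e^{-t}e^{\eta|u_0|^2}+c_\eta,\qquad \E\sup_{0\le t\le1}\ip{u(t)}^q\le c_q\ip{u_0}^{q'}.\]
\end{Lemma}

We fix $\eta=\eta_0/8$ and set $\varpi(u)=e^{\eta|u|^2}$. For a signed measure $m$ on $H$ we define
\[\|m\|_\varpi=\int_H\varpi\,d|m|\ \ge\ |m|(H)=\|m\|_{TV}.\]
The next lemma follows from standard arguments, which we give in Appendix \ref{app}.

\begin{Lemma}\label{ergodic}
\begin{enumerate}
\item Equation \eqref{wave} has a unique invariant measure $\nu_\mu$ in $\cH_1$. Any invariant measures $\nu_\mu^n$ of its Galerkin versions converge weakly to $\nu_\mu$ in $\cH_1$.
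\item Equation \eqref{heat} has a unique invariant measure $\nu$, and $\|\rho-\nu\|_\varpi\le c\,\|\rho-P_1^\star\rho\|_\varpi$ for every probability measure $\rho$ with $\|\rho\|_\varpi<\infty$.
\end{enumerate}
\end{Lemma}

We shall use the quadratic part of the Lyapunov function of \cite{CGH},
\[\cK(v,\dot v)=\mu|v|_1^2+\mu^2|\dot v|^2+\mu\ip{v,\dot v}+\tfrac12|v|^2\ \ge\ \mu|v|_1^2+\tfrac13\mu^2|\dot v|^2+\tfrac18|v|^2.\]
If $\mu\ddot v+\dot v=Av+f$, then
\begin{equation}\label{energy}
\frac d{dt}\cK=-|v|_1^2-\mu|\dot v|^2+\ip{f,v+2\mu\dot v}.
\end{equation}

\begin{Lemma}\label{linear}
Let $n<\infty$, and assume that $\mu=0$ or $\mu\sup|b'|^2\le1$. Let $x=Su$ and $\zeta^0$ be continuous paths in $H_n$, and let
\[\zeta(t)=\zeta^0(t)+\int_{t_0}^tG(t-t')F'(x(t'))\zeta(t')\,dt'.\]
Then, for $-s\le\beta\le r-s$ and $0\le\theta\le1$,
\[|\zeta(t)-\zeta^0(t)|_{\beta+\theta}\le\cR\int_{t_0}^t(t-t')^{-\theta/2}|\zeta^0(t')|_\beta\,dt',\qquad
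\cR=c\,e^{(4L_b+5)(t-t_0)}\sup_{[t_0,t]}\ip u^q.\]
\end{Lemma}

\begin{proof}
The function $v=S^{-1}(\zeta-\zeta^0)$ has zero initial data and satisfies \eqref{energy} with $f=\pi_n(b'(\cdot,u)v+VS^{-1}\zeta^0)$. Hence
\[\frac d{dt}\cK\le8(L_b+1)\cK+c\ip u^q|\zeta^0|_{-s}\sqrt\cK.\]
This proves the claim for $\beta=-s$ and $\theta=0$, with rate $4L_b+4$. By \eqref{Fprime} and \eqref{Gbounds},
\[|\zeta(t)-\zeta^0(t)|_{\beta+\theta}\le c\int_{t_0}^t(t-t')^{-\theta/2}\ip u^q\big(|\zeta^0|_\beta+|\zeta-\zeta^0|_\beta\big)\,dt'.\]
At most three applications of this inequality give the claim for $\theta=0$ and all $\beta$, and one more gives it for all $\theta$. The powers of $t-t_0$ that appear are absorbed in the exponential.
\end{proof}

\begin{Lemma}\label{smooth}
Let $g\in C_c^\infty(H_n)$, $|g|\le\varpi$, and $\psi_\tau=P^n_\tau g$. For $0<\tau\le1$ and $0\le\theta\le\si_1$, the derivatives of $\psi_\tau$ in the variable $x$ satisfy
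\[|\La^\theta\nabla\psi_\tau|\le c\,\tau^{-(1+\theta)/2}\varpi(u)\ip u^q,\qquad
\|\La^\theta\nabla^2\psi_\tau\|_2\le c\,\tau^{-1-\theta/2}\varpi(u)\ip u^q.\]
\end{Lemma}

\begin{proof}
Since $b'\le L_b$, the function $\psi_\tau$ is smooth, with derivatives of polynomial growth. Let $\zeta$ be the derivative of the flow in the direction $h$. Lemma \ref{linear}, with $\beta=-\si_1$, gives $|\zeta(t)|\le c\,\cR\,t^{-\theta/2}|h|_{-\theta}$ for $t\le1$. The Bismut--Elworthy--Li formula \cite{EL} reads
\[\ip{\nabla P^n_t\Psi,h}=\frac{\sqrt2}t\,\E\Big[\Psi(x(t))\int_{t/2}^t\ip{\zeta,dw}\Big].\]
Therefore
\begin{equation}\label{bel}
|\La^\theta\nabla P_t^n\Psi|^2\le c\,t^{-1-\theta}\ip u^qP_t^n(\Psi^2).
\end{equation}
With Lemma \ref{moments}, this proves the first bound. Differentiating the Kolmogorov equation, we find
\[\nabla\psi_\tau=e^{-\tau\Gamma/2}P^n_{\tau/2}\nabla\psi_{\tau/2}+\int_0^{\tau/2}e^{-t\Gamma}P^n_t\big(F'^{\,T}\nabla\psi_{\tau-t}\big)\,dt.\]
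We multiply by $\La^\theta$, apply \eqref{bel} with exponent $0$ to each component, and sum the squares. By \eqref{Fprime}, $F'^{\,T}$ is bounded on $H^{\si_1}$. Thus
\[\|\La^\theta\nabla^2\psi_\tau\|_2\le c\,\varpi(u)\ip u^q\Big(\tau^{-1-\theta/2}+\tau^{-(1+\si_1)/2}\int_0^{\tau/2}t^{-1/2}dt\Big),\]
which is the second bound.
\end{proof}

\section{The main result}\label{s5}

We regard $\Pi_1\nu_\mu$ as a measure on $H$, and denote by $\hat\nu_\mu$ the image of $\nu_\mu$ under $(u,v)\mapsto(u,\sqrt\mu\,v)$.

\begin{Theorem}\label{main}
Under Hypotheses \ref{H1} and \ref{H2}, there exist $\eta,\mu_0,c>0$ such that, for $0<\mu\le\mu_0$,
\begin{equation}\label{main1}
\int_He^{\eta|u|^2}\,d|\Pi_1\nu_\mu-\nu|(u)\le c\,\mu
\end{equation}
and
\begin{equation}\label{main2}
\|\hat\nu_\mu-\nu\otimes\mathcal N(0,Q^2/2)\|_{TV}\le c\sqrt\mu.
\end{equation}
\end{Theorem}

Both distances $\al$ on $H$ used in \cite[Theorem 5.1]{CGH} satisfy $\al(0,u)\le c\,\varpi(u)$, if the parameter in the weighted one is less than $\eta$. So \eqref{main1} bounds the corresponding Wasserstein distances by $c\,\mu$.

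\begin{proof}
Let $(x,p)$ be distributed according to $\nu_\mu^n$. In the next section we show that, for $g$ as in Lemma \ref{smooth},
\begin{equation}\label{key}
|\E\,\cL_0P^n_\tau g(x)|\le c\,\mu\,\tau^{-1+\kappa/2},\qquad0<\tau\le1.
\end{equation}
Integration in $\tau$ gives $|\E P_1^ng(x)-\E g(x)|\le c\,\mu$. By approximation, this holds for every $g\in C_b(H)$ with $|g|\le\varpi$. Now $P_1^ng(u_n)\to P_1g(u)$ whenever $u_n\in H_n$ and $u_n\to u$ in $H^1$. By the first part of Lemma \ref{ergodic} we may let $n\to\infty$, and we get $\|\Pi_1\nu_\mu-P_1^\star\Pi_1\nu_\mu\|_\varpi\le c\,\mu$. The second part gives \eqref{main1}.

By Lemma \ref{current} below, the density $f$ of $(x,p)$ satisfies $\E|p+\nabla_p\log f|^2\le c\,\mu$. We apply the Gaussian logarithmic Sobolev inequality in $p$, for fixed $x$. It shows that the relative entropy of the law of $(x,p)$ with respect to $\mathrm{Law}(x)\otimes\mathcal N(0,I)$ is at most $c\,\mu$. By Pinsker's inequality and the lower semicontinuity of total variation,
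\[\|\hat\nu_\mu-\Pi_1\nu_\mu\otimes\mathcal N(0,Q^2/2)\|_{TV}\le c\sqrt\mu.\]
Together with \eqref{main1}, this proves \eqref{main2}.
\end{proof}

The next theorem, proved in Section \ref{s10}, shows that the two rates and the condition $d\le3$ are optimal. It also shows that a lower bound on the noise cannot be dispensed with.

\begin{Theorem}\label{sharp}
Let $b(\xi,y)=-V_0(\xi)y$, where $V_0\ge0$ is smooth on $\bar D$.
\begin{enumerate}
\item Let $0\ne V_0\in C_c^\infty(D)$ and $Q=\sqrt2\,\La^{-s}$, with $s>d/2$. Then, for small $\mu$,
\[\|\Pi_1\nu_\mu-\nu\|_{TV}\ge c^{-1}\mu,\qquad\|\hat\nu_\mu-\nu\otimes\mathcal N(0,Q^2/2)\|_{TV}\ge c^{-1}\sqrt\mu.\]
\item If in addition $d\ge4$, then $\Pi_1\nu_\mu$ and $\nu$ are mutually singular for every $\mu>0$.
\item They are also mutually singular for every $\mu>0$ if $D=(0,\pi)$, $V_0'(0)\ne0=V_0'(\pi)$, and $Q\ne0$ is diagonal with $\lambda_k=O(k^{-6})$. This includes noises of finite rank.
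\end{enumerate}
\end{Theorem}

All these examples satisfy the hypotheses of \cite{CGH}, the last one as soon as $\lambda_1>0$.

\section{Proof of estimate \eqref{key}}\label{s6}

Fix $n<\infty$. Let $(x_t,p_t)_{t\in\R}$ be a stationary solution of the Galerkin wave equation, and let $\psi=P_\tau^ng$. For a matrix valued process $\mathsf u$ we define
\[\cS(\mathsf u)=\frac1{\sqrt2}\,\E\Big\langle\nabla\psi(x_0),\int_{-\infty}^0\mathsf u_t\,dw_t\Big\rangle.\]
If $\mathsf u$ is not adapted, it will vanish outside $[-1,0]$ and the integral is taken in the sense of Skorokhod. We need two lemmas, whose proofs are postponed to Sections \ref{s7} and \ref{s8}.

\begin{Lemma}\label{current}
The law of $(x_0,p_0)$ has a smooth density $f$, and the current $J=\e^{-1}(p+\nabla_p\log f)$ satisfies $\E|J|^2\le c$. Moreover, with $\mathsf v_t=\dot G(-t)\Omega(x_t)$,
\begin{equation}\label{identity}
\frac1\mu\,\E\,\cL_0\psi(x_0)=\E\Big\langle\nabla\psi(x_0),\int_{-\infty}^0\dot G(-t)F'(x_t)J(x_t,p_t)\,dt\Big\rangle+\cS(\mathsf v).
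\end{equation}
\end{Lemma}

Let $\mathcal X=W^{r,2}(D)$ if $s\le2$. If $s>2$, let $\mathcal X$ be its subspace of functions with zero normal derivative. By Hypothesis \ref{H2}, $V=b'(\cdot,u)+a$ belongs to $\mathcal X$.

\begin{Lemma}\label{comm}
For every $V\in\mathcal X$, the matrix \eqref{curl} satisfies
\begin{align}
\sum_{j>k}\om_j^{-2\si}\,\Omega_{jk}^2&\le c\|V\|_{\mathcal X}^2,\label{C1}\\
\sum_{j>k}\om_j^{-2\si}\om_k^{2\si+4\kappa}\,\theta_{jk}^2\,\Omega_{jk}^2&\le c\|V\|_{\mathcal X}^2.\label{C2}
\end{align}
If $d=1$, then also $\|\La^{-\si}\Omega\|_2\le c\|V\|_{\mathcal X}$.
\end{Lemma}

We write $\Omega=\Omega^-+\Omega^+$, where $\Omega^-$ contains the entries with $j>k$. Then \eqref{C1} bounds both $\|\La^{-\si}\Omega^-\|_2$ and $\|\Omega^+\La^{-\si}\|_2$ by $c\ip u^q$. In what follows, the factor $\varpi(u)$ and the powers of $\ip u$ are removed by H\"older's inequality and Lemma \ref{moments}.

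By \eqref{Fprime} and Lemma \ref{wronski}, $|\dot G(-t)F'J|_{-\si_1}\le c\,\phi(-t)\ip u^q|J|$. Hence Lemma \ref{smooth} bounds the first term on the right of \eqref{identity} by $c\,\tau^{-(1+\si_1)/2}$. It remains to prove that
\begin{equation}\label{goal}
|\cS(\mathsf v)|\le c\,\tau^{-1+\kappa/2}.
\end{equation}

We estimate $\cS$ in two ways. Let $\mathcal D$ be the Malliavin derivative with respect to the noise on $[-1,0]$. By Lemma \ref{smooth} and the $L^2$ bound for Skorokhod integrals (see \cite{Nu}),
\begin{equation}\label{I}
|\cS(\mathsf u)|\le c\,\tau^{-(1+\theta)/2}\Big(\E\int_{-\infty}^0\big(\|\La^{-\theta}\mathsf u_t\|_2^2+\|\mathcal D\La^{-\theta}\mathsf u_t\|_2^2\big)dt\Big)^{1/2},\qquad0\le\theta\le\si_1.
\end{equation}
The term with $\mathcal D$ is absent if $\mathsf u$ is adapted. Next, let $\cG_th=\zeta(0)$, where $\zeta$ is as in Lemma \ref{linear}, with $t_0=t$ and $\zeta^0=G(\cdot-t)h$. The derivative of $x_0$ with respect to the noise at time $t$ is $\sqrt2\,\cG_t$. By duality,
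\begin{equation}\label{II}
\cS(\mathsf u)=\E\int_{-\infty}^0\ip{\nabla^2\psi(x_0),\mathsf u_t\,\cG_t^T}_2\,dt.
\end{equation}
For processes with unbounded support, we use \eqref{II} on $[-T,0]$ and let $T\to\infty$.

\subsection{Proof of \eqref{goal} in the Lipschitz case}

Lemma \ref{linear} and \eqref{Gbounds} give
\begin{equation}\label{jac}
\|(\cG_t-G(-t))\La^\si\|\le c\,\cR_t|t|^{1-\si/2},\qquad
\|\cG_t\La\|\le c\,(|t|+\mu)^{-1/2}+c\,\cR_t|t|^{1/2}\quad\text{if }d\ge2,
\end{equation}
where $\|\cR_t\|_{L^q}\le c_qe^{(\bar a-1)|t|}$ for every $q$.

\medskip

{\em Step 1. The remote past.} We claim that, for $0\le\delta\le1$,
\begin{equation}\label{far}
|\cS(\mathsf v\,1_{t<-\delta})|\le c\,(\delta+\mu)^{-1/2}\tau^{-(1+\si)/2}.
\end{equation}
By \eqref{Gbounds}, $\int_\delta^\infty\|\dot G\|^2dt\le c(\delta+\mu)^{-1}$. So \eqref{I}, with $\theta=\si$, gives the required bound for the contribution of $\Omega^-$. If $d=1$, it gives it for the whole of $\Omega$.

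Let $d\ge2$ and $N=\tau^{-1/2}$. We have $\|\Omega^+E_N\|_2\le cN^\si\ip u^q$, so this part is handled by \eqref{I} with $\theta=0$. For the rest, $\|\Omega^+(I-E_N)\La^{-1}\|_2\le cN^{\si-1}\ip u^q$. By \eqref{II} and \eqref{jac}, its contribution is at most
\[c\,\tau^{-1}N^{\si-1}\int_\delta^\infty\big((t+\mu)^{-3/2}+t^{-1/2}e^{-t}\big)dt.\]
This proves \eqref{far}.

From now on $\delta=\tau^{2/5}$. Since $\si<0.51$ and $\kappa<0.01$,
\begin{equation}\label{exps}
\delta^{-1/2}\tau^{-(1+\si_1)/2}+\delta^{1-\si/2}\tau^{-1-\si_1/2}\le2\,\tau^{-1+\kappa/2}.
\end{equation}
If $\delta<\mu$, then \eqref{goal} follows from \eqref{far} with $0$ in place of $\delta$. We may thus assume that $\delta\ge\mu$, and we only have to estimate $\cS(\mathsf v\,1_{t>-\delta})$.

\medskip

{\em Step 2. The cancellation.} We apply \eqref{II} and replace $\cG_t$ by $G(-t)$. In the error, the weight $\La^\si$ needed for $\Omega^-$ goes on $\nabla^2\psi$, and the one needed for $\Omega^+$ goes on $\cG_t-G(-t)$. By \eqref{jac}, the error is at most
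\[c\,\tau^{-1-\si/2}\int_0^\delta t^{-1}\,t^{1-\si/2}dt\le c\,\tau^{-1-\si/2}\delta^{1-\si/2},\]
which is covered by \eqref{exps}. As $\nabla^2\psi$ is symmetric and $\Omega$ is antisymmetric, the main term equals $\E\ip{\nabla^2\psi(x_0),M}_2$, where
\[M_{jk}=1_{j>k}\int_{-\delta}^0W_{jk}(-t)\,\Omega_{jk}(x_t)\,dt.\]
We claim that $\tilde M=\La^{-\si_1}M\La^{\si_1+\kappa}$ satisfies
\begin{equation}\label{Mbound}
\E\|\tilde M\|_2^2+\E\|\mathcal D\tilde M\|_2^2\le c.
\end{equation}
Lemma \ref{wronski} and \eqref{C2} give $\|\tilde M\|_2\le c\int_{-\delta}^0\phi(-t)\|V_t\|_{\mathcal X}\,dt$. Since $M$ is linear in $V$, the same inequality holds between the Hilbert--Schmidt norms of $\mathcal D\tilde M$ and of $\mathcal DV_t=b''(\cdot,u_t)S^{-1}\mathcal Dx_t$. So it suffices to bound all moments of the Hilbert--Schmidt norm of
\[\mathcal Dx_t:L^2(-1,0;H_n)\to H^{r-s}.\]
The derivative in a direction $h$ solves the equation of Lemma \ref{linear}, with $\zeta^0(t)=\sqrt2\int_{-1}^tG(t-t')h(t')\,dt'$. The squared Hilbert--Schmidt norm of $h\mapsto\zeta^0(t)$ is at most $\sum_k\om_k^{2(r-s-1)}<\infty$. Lemma \ref{linear}, with $\beta=r-s$ and $\theta=0$, and Minkowski's inequality now prove \eqref{Mbound}.

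\medskip

{\em Step 3. Integration by parts.} Again let $N=\tau^{-1/2}$. By Lemma \ref{smooth} and \eqref{Mbound},
\[|\E\ip{\nabla^2\psi,M(I-E_N)}_2|\le c\,\tau^{-1-\si_1/2}N^{-\si_1-\kappa}=c\,\tau^{-1+\kappa/2}.\]
To treat $ME_N$, let $\mathsf h_t$ be the deterministic diagonal matrix with entries
\[\mathsf h_k(t)=1_{[-\delta,0]}(t)\,G_k(-t)\Big/\int_0^\delta G_k^2\,dt'.\]
By Lemma \ref{kernel}, $\|\mathsf h_k\|_{L^2}\le c(\delta^{-1/2}+\om_k)$. The matrix $\int_{-\delta}^tG(t-t')\mathsf h_{t'}\,dt'$ equals $I$ at $t=0$. By the Cauchy--Schwarz inequality, its norm is at most $1$ for $t\in[-\delta,0]$. Thus Lemma \ref{linear}, with $\theta=-\beta=\si$, gives
\[\int_{-\delta}^0\cG_t\mathsf h_t\,dt=I+\Xi,\qquad\|\Xi\|\le c\,\cR_{-1}\,\delta^{1-\si/2}.\]
By \eqref{II},
\[\E\ip{\nabla^2\psi,ME_N}_2=\cS(ME_N\mathsf h)-\E\ip{\nabla^2\psi,ME_N\Xi^T}_2.\]
The last term is at most $c\,\tau^{-1-\si_1/2}\delta^{1-\si/2}$ in modulus. By \eqref{I} and \eqref{Mbound},
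\[|\cS(ME_N\mathsf h)|\le c\,\tau^{-(1+\si_1)/2}\big(\delta^{-1/2}+N^{1-\si_1-\kappa}\big).\]
In view of \eqref{exps}, both are bounded by $c\,\tau^{-1+\kappa/2}$. This proves \eqref{goal}.

\subsection{Proof of \eqref{goal} in the non Lipschitz case}

Here $d=1$, so Step 1 does not use $\cG_t$ and remains valid. Steps 2 and 3 involve only the interval $[-1,0]$ and do not use stationarity. We apply them to a truncated equation.

Let $\chi$ be smooth, with $0\le\chi'\le1$, $\chi(y)=y$ for $|y|\le1$ and $\chi'=0$ for $|y|\ge2$. Set $R=\mu^{-1/8}$ and $\tilde b(\xi,y)=b(\xi,R\chi(y/R))$. Then $\tilde b$ satisfies \eqref{prod} uniformly in $\mu$, as well as the boundary conditions in Hypothesis \ref{H2}. If $\mu_0$ is small,
\[\tilde b'\le L_b,\qquad y\,\tilde b\le c,\qquad\mu\sup|\tilde b'|^2+\mu\sup|\tilde b|^2\le1.\]
In particular, Lemma \ref{linear} applies to $\tilde b$. Let $\tilde u$ solve the Galerkin wave equation with non-linearity $\tilde b$, with the same noise as $u$ and the same data at time $-1$. By Lemma \ref{moments}, $\tilde u=u$ on $[-1,0]$ outside an event $\mathcal B$ of probability $O(\mu^m)$, for every $m$.

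We check the moments of $\tilde u$. The It\^o version of \eqref{energy} gives $d\cK\le(c-c^{-1}\cK)dt+d\mathsf m$, with $d[\mathsf m]\le c\,\cK\,dt$. As in Section \ref{s9}, it follows that $\E e^{\eta_0|\tilde u(t)|^2}\le c$, if $\eta_0$ is chosen small enough. The difference $\tilde u-u$ is the convolution of $G$ with $\pi_n(\tilde B(\tilde u)-B(u))+a(\tilde u-u)$. Gaining one derivative three times by \eqref{Gbounds}, we get $\|\sup_{[-1,0]}\ip{\tilde u}\|_{L^q}\le c_q\mu^{-c}$. Since $\mathbb P(\mathcal B)=O(\mu^m)$ for all $m$, these norms are in fact bounded uniformly in $\mu$.

Therefore Steps 2 and 3 bound by $c\,\tau^{-1+\kappa/2}$ the quantity $\cS(\mathsf v\,1_{t>-\delta})$ computed with $\tilde u$, $\tilde b$ and the same $\psi$. The original and the truncated It\^o integrals agree outside $\mathcal B$. Both have norm at most $c\,\mu^{-1/2}$ in $L^2(\mathbb P;H^{-\si})$. So the truncation changes $\cS$ by at most $c\,\tau^{-(1+\si)/2}\mu^{-1/2}\,\mathbb P(\mathcal B)^{1/4}$, and \eqref{goal} follows.

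\section{Proof of Lemma \ref{current}}\label{s7}

We first specify a class of test functions, for fixed $n$ and $\mu$. Let $K$ be the Lyapunov function of Section \ref{s9}. Let $\mathcal C$ consist of the smooth functions of $(x,p)$ whose derivatives of all orders are $O(e^{\vartheta K})$ for every $\vartheta>0$. By \eqref{expK}, they have all moments and $\E\,\cL_\mu\Phi=0$ for $\Phi\in\mathcal C$.

The semigroup $\mathcal P_t$ generated by $\cL_\mu$ preserves $\mathcal C$, locally uniformly in $t$. Indeed, $\|F'(x)\|\le c_n(1+|x|)^2$ and the variation equations are of second order in time. So the derivatives of the flow on $[0,T]$ are bounded by $C\exp(C\sup_{[0,T]}|x_t|)$. It remains to note that $|x|^2\le CK$, and that \eqref{ito} gives $\E\sup_{[0,T]}e^{\vartheta K(t)}\le Ce^{\vartheta K(0)}$ for small $\vartheta$. Here $C$ may depend on $n$, $\mu$ and $T$.

\subsection{The entropy identity}

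The density $f$ exists and is smooth by H\"ormander's theorem. Let $\chi\in C_c^\infty(0,\infty)$ with $0\le\chi\le1$, and let $\varphi''(y)=\chi(y)/y$, $\varphi(0)=\varphi'(0)=0$. The drift of $\cL_\mu$ has divergence $-n/\mu$, so $\cL_\mu^\star f=0$ gives
\[\mu\,\cL_\mu^\star\varphi(f)=\chi(f)\frac{|\nabla_pf|^2}f-n\int_0^f\chi\,dy.\]
We integrate against cutoffs tending to $1$. The left side vanishes in the limit, because $\varphi(f)\le C_\chi f$ and the drift is integrable. Letting $\chi\uparrow1$, we get $\int|\nabla_pf|^2/f=n$. Thus $J\in L^2$, $\mu\,\E|J|^2=\E|p|^2-n$, and
\begin{equation}\label{ibp}
\E[\Phi\,p-\nabla_p\Phi]=\e\,\E[\Phi J],\qquad\Phi\in\mathcal C.
\end{equation}
Let $U(x)$ be smooth, with derivatives of polynomial growth. Then
\[\cL_\mu\big(\tfrac12|p|^2+\tfrac12\ip{\Gamma x,x}-U\big)=\mu^{-1}(n-|p|^2)+\e^{-1}\ip{p,F-\nabla U}.\]
Taking expectations and using \eqref{ibp}, we find $\E|J|^2=\E\ip{J,F-\nabla U}$. Hence
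\begin{equation}\label{hodge}
\|J\|_{L^2}\le\|F-\nabla U\|_{L^2}.
\end{equation}

\subsection{Proof of \eqref{identity}}

For $\Phi\in\mathcal C$, define the vectors $\mathsf J(\Phi)=\E[\Phi J]$ and $\mathsf I(\Phi)=\E[\Phi\,\mathsf f+\nabla_x\Phi]$. A direct computation gives
\begin{align*}
\cL_\mu(\Phi p-\nabla_p\Phi)&=p\,\cL_\mu\Phi-\nabla_p\cL_\mu\Phi+\e^{-1}(\Phi\,\mathsf f+\nabla_x\Phi)-\mu^{-1}(\Phi p-\nabla_p\Phi),\\
\cL_\mu(\Phi\,\mathsf f+\nabla_x\Phi)&=\mathsf f\,\cL_\mu\Phi+\nabla_x\cL_\mu\Phi+\e^{-1}\mathsf f'(\Phi p-\nabla_p\Phi)+\e^{-1}\Omega\nabla_p\Phi.
\end{align*}
Taking expectations and using \eqref{ibp}, we obtain
\begin{equation}\label{two}
\mu\,\mathsf J(\cL_\mu\Phi)=\mathsf J(\Phi)-\mathsf I(\Phi),\qquad
\mathsf I(\cL_\mu\Phi)=-\E[\Phi\,\mathsf f'J]-\e^{-1}\E[\Omega\nabla_p\Phi].
\end{equation}
We apply the first identity to $\Phi=\partial_i\psi$, take the $i$-th component and sum over $i$. Since $\E\ip{\nabla\psi,J}=\E\,\cL_\mu\psi=0$, we get
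\begin{equation}\label{second}
\E\,\cL_0\psi=-\mu\sum_i\mathsf J_i(\cL_\mu\partial_i\psi)=-\e\,\E\ip{\nabla^2\psi\,p,J}.
\end{equation}
This holds for every function $\psi\in\mathcal C$ of $x$ alone.

Now let $y(t)=\mathsf J(\mathcal P_t\Phi)$. By stationarity, $y$ and $\dot y=\mathsf J(\mathcal P_t\cL_\mu\Phi)$ are bounded. By \eqref{two},
\[\mu\ddot y-\dot y+\Gamma y=\E[\mathcal P_t\Phi\;F'J]+\e^{-1}\E[\Omega\nabla_p\mathcal P_t\Phi].\]
The product of $\dot G$ with the left side is the derivative of $\mu\dot G\dot y+\Gamma Gy$. Therefore
\[-\mathsf J(\cL_\mu\Phi)=-\dot y(0)=\lim_{T\to\infty}\int_0^T\dot G(t)\Big(\E[\mathcal P_t\Phi\;F'J]+\e^{-1}\E[\Omega\nabla_p\mathcal P_t\Phi]\Big)dt.\]
By It\^o's formula, $\Phi(x_0,p_0)=\mathcal P_T\Phi(x_{-T},p_{-T})+\sqrt2\,\e^{-1}\int_{-T}^0\ip{\nabla_p\mathcal P_{-t}\Phi(x_t,p_t),dw_t}$. With the Markov property and the It\^o isometry, this gives
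\[-\mathsf J(\cL_\mu\Phi)=\E\Big[\Phi(x_0,p_0)\int_{-\infty}^0\dot G(-t)\Big(F'(x_t)J(x_t,p_t)\,dt+\frac1{\sqrt2}\Omega(x_t)\,dw_t\Big)\Big].\]
Inserting this in \eqref{second}, we obtain \eqref{identity}.

\subsection{The bound on the current}

If $d=1$, then $|F(x)|\le c\ip u^q$, and \eqref{hodge} with $U=0$ gives $\E|J|^2\le c$. Let $d=2,3$. Then $x=\La^su$ and $r<s$. Viewing $x$ as a function on $D$, we set
\[\mathsf X(x)=x^2-\int x^2\,d\gamma,\qquad U(x)=\frac12\int_DV\,\mathsf X(x)\,d\xi.\]
Then $\nabla U=\pi_n(Vx)+\frac12\La^{-s}\pi_n(b''(\cdot,u)\mathsf X)$. The function $B(u)$ vanishes on $\partial D$, and
\[\La^2(B(u)+au)=V\La^2u-Y,\qquad Y=(\Delta_\xi b)(\cdot,u)+2(\nabla_\xi b')(\cdot,u)\cdot\nabla u+b''(\cdot,u)|\nabla u|^2.\]
Consequently,
\begin{equation}\label{decomp}
F-\nabla U=\pi_n\Big([\La^{s-2},V]\La^2u-\La^{s-2}Y-\tfrac12\La^{-s}(b''(\cdot,u)\mathsf X)\Big).
\end{equation}

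{\em Step 1. The first two terms.} We have $|Y|_{s-2}\le c(\ip u+|u|_{C^1})^q$. This is clear if $s\le2$. Otherwise $0<s-2<\min(1/2,r-1)$, so $H^{s-2}=W^{s-2,2}(D)$, and we use that $W^{s-2,2}\cap L^\infty$ is an algebra.

The commutator vanishes if $s=2$. Otherwise $m=s/2-1$ lies in $(-1,1)\setminus\{0\}$, and
\[[\La^{s-2},V]=\frac{\sin\pi m}\pi\int_0^\infty t^m(t-A)^{-1}[-A,V](t-A)^{-1}dt.\]
Since $\ip{[-A,V]f_1,f_2}=\int_D\nabla V\cdot(f_1\nabla f_2-f_2\nabla f_1)\,d\xi$ and $1<r<2$, we get
\[\|[\La^{s-2},V]\La^{2-r}\|\le c\,|\nabla V|_{L^\infty}\int_0^\infty t^m(1+t)^{-(1+r)/2}dt.\]
The integral converges because $s-r<1$. By \eqref{prod}, \eqref{hodge}, \eqref{decomp} and Lemma \ref{moments}, we conclude that
\begin{equation}\label{JX}
\mathsf j:=1+\|J\|_{L^2}\le c+c\,\big(\E|\mathsf X(x)|_{-r}^3\big)^{1/3}.
\end{equation}

{\em Step 2. A coupling with $\gamma$.} We claim that $x$ can be coupled with a random variable $\bar x$ of law $\gamma$ so that
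\begin{equation}\label{coupling}
\E|x-\bar x|_{0.9}\le c\,\mathsf j^2.
\end{equation}
Let $\mathsf M(x)$ be a smooth matrix field with bounded derivatives and $\|\mathsf M\|_2\le1$. By \eqref{ibp}, $\E|\mathsf Mp|^2=\E\|\mathsf M\|_2^2+\e\,\E\ip{\mathsf Mp,\mathsf MJ}$, so that $\|\mathsf Mp\|_{L^2}\le\mathsf j$. Also $\E|F|_{-\si}\le c$. Thus \eqref{second} gives, for $\psi$ with bounded derivatives,
\[|\E(\Delta_x\psi-\ip{\Gamma x,\nabla\psi})|\le c\sup|\nabla\psi|_\si+\mathsf j^2\sup\|\nabla^2\psi\|_2.\]
Let $T_t$ be the Ornstein--Uhlenbeck semigroup generated by the operator on the left. Let $\varphi$ be smooth, with bounded derivatives and $|\nabla\varphi|_{-0.9}\le1$. We have $\nabla T_t\varphi=T_t(e^{-t\Gamma}\nabla\varphi)$ and $|\nabla T_t\Psi|^2\le c\,t^{-1}T_t(\Psi^2)$. Hence
\[|\nabla T_t\varphi|_\si\le c\,t^{-(0.9+\si)/2}e^{-t},\qquad\|\nabla^2T_t\varphi\|_2\le c\,t^{-0.95}e^{-t}.\]
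Taking $\psi=T_t\varphi$ and integrating over $t>0$, we get $|\E\varphi(x)-\int\varphi\,d\gamma|\le c\,\mathsf j^2$. Kantorovich duality gives \eqref{coupling}.

\medskip

{\em Step 3. The renormalized square.} Let $\mathsf X_N(x)=(E_Nx)^2-\int(E_Nx)^2d\gamma$ and $Z_N(x)=|\mathsf X_{2N}(x)-\mathsf X_N(x)|_{-r}$. Then $|\mathsf X|_{-r}\le\sum Z_N$, where $N$ runs over $2^{i}\om_1$, $i\ge-1$. With $T_{jkl}=\int_De_je_ke_l\,d\xi$, Wick's formula gives
\[\int Z_N^2\,d\gamma\le4\sum_{N<\om_j\le2N}\al_j^{-1}\sum_{k,l}\om_k^{-2}\om_l^{-2r}T_{jkl}^2.\]
Since $r\ge1$, we lose at most a factor $2$ by restricting the inner sum to $l\le k$. We write $\al_jT_{jkl}=\int_D\nabla e_j\cdot(e_l\nabla e_k+e_k\nabla e_l)\,d\xi$ and apply Bessel's inequality to the systems $\nabla e_k/\om_k$ and $e_k$. By the Sobolev embedding,
\begin{equation}\label{sob}
\sup_{\xi\in D}\sum_l\om_l^{-2m}\big(e_l(\xi)^2+\om_l^{-2}|\nabla e_l(\xi)|^2\big)<\infty,\qquad m>d/2.
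\end{equation}
So the inner sum is at most $c\,\al_j^{-1}$, and $\int Z_N^2\,d\gamma\le cN^{d-4}$. By hypercontractivity, $\|Z_N\|_{L^q(\gamma)}\le c_qN^{-1/2}$ for all $q$.

For any $\bar x$, put $f_1=x+\bar x$ and $f_2=x-\bar x$. The difference of the values of $\mathsf X_{2N}-\mathsf X_N$ at $x$ and at $\bar x$ is
\[(E_{2N}-E_N)f_1\cdot E_{2N}f_2+E_Nf_1\cdot(E_{2N}-E_N)f_2.\]
By \eqref{prod} and duality, multiplication maps $H^{-\theta}\times H^\theta$ into $H^{-r}$ for $0\le\theta\le1$. Hence
\[Z_N(x)\le Z_N(\bar x)+cN^{\si-\theta}|x+\bar x|_{-\si}|x-\bar x|_\theta.\]
We use this twice. With $\bar x=Sz(0)$ and $\theta=1-\si$, Lemma \ref{moments} gives $\|Z_N(x)\|_{L^q}\le c_qN^{2\si-1}$. With the coupling \eqref{coupling} and $\theta=0.9$, we get $\E Z_N(x)^{1/2}\le c\,\mathsf j\,N^{(\si-0.9)/2}$. Therefore
\[\E Z_N^3\le\big(\E Z_N^{1/2}\big)^{1/2}\big(\E Z_N^{11/2}\big)^{1/2}\le c\,\mathsf j^{1/2}N^{(23\si-11.9)/4}.\]
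The exponent of $N$ is negative, because $\si<0.51$. Summing over $N$, we deduce from \eqref{JX} that $\mathsf j\le c\,\mathsf j^{1/6}$. Since $\mathsf j$ is finite, $\mathsf j\le c$. The proof of Lemma \ref{current} is complete.

\section{Proof of Lemma \ref{comm}}\label{s8}

We first show that, for $m>d/2$ and $\beta\in\{1,\varrho\}$,
\begin{equation}\label{star}
\sum_{j>k}(1+\om_j-\om_k)^{2\beta}\om_k^{-2m}V_{jk}^2\le c\|V\|_{W^{\beta,2}}^2,\qquad V\in\mathcal X.
\end{equation}
For $\beta=0$ and $V\in L^2(D)$, this follows from Bessel's inequality and \eqref{sob}. Let $\beta=2$, and let $V\in W^{2,2}(D)$ have zero normal derivative. Set
\[X=e_k\nabla e_j-e_j\nabla e_k,\qquad T=2(\nabla e_j\otimes\nabla e_k+\nabla e_k\otimes\nabla e_j)-\Delta(e_je_k)I.\]
Then $\operatorname{div}X=-(\al_j-\al_k)e_je_k$ and $\operatorname{div}T=(\al_j-\al_k)X$. On $\partial D$ we have $X=0$, and $T$ maps the normal vector to a multiple of itself. So two integrations by parts produce no boundary terms, and
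\begin{align*}
(\al_j-\al_k)^2V_{jk}&=-\int_D\nabla^2V:T\,d\xi\\
&=-\int_D\big((4\nabla^2V-2\Delta V\,I)\nabla e_k\big)\cdot\nabla e_j\,d\xi-(\al_j+\al_k)\int_D\Delta V\,e_je_k\,d\xi.
\end{align*}
We divide by $(\om_j+\om_k)^2$ and use Bessel's inequality in $j$. This yields
\[\sum_{j>k}(\om_j-\om_k)^4V_{jk}^2\le c\int_D|\nabla^2V|^2\big(\om_k^{-2}|\nabla e_k|^2+e_k^2\big)d\xi\]
for each $k$. With \eqref{sob}, it gives the case $\beta=2$. The interpolation space of order $\beta/2$ between $L^2(D)$ and the domain of the Neumann Laplacian is $W^{\beta,2}(D)$ if $\beta<3/2$. If $\beta>3/2$, it is the subspace with zero normal derivative (see \cite{Gr}). Hence \eqref{star} follows by interpolation.

Let $t_{jk}=\om_j/\om_k-1$, so that $\theta_{jk}=t_{jk}/(1+t_{jk})$. By \eqref{star},
\begin{equation}\label{star2}
\sum_{j>k}t_{jk}^{2\beta}\,\om_k^{2l}\,V_{jk}^2\le c\|V\|_{\mathcal X}^2,\qquad\beta\in\{1,\varrho\},\quad l<\beta-d/2.
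\end{equation}
As $1\le\varrho\le2$, we have, omitting the indices,
\[\theta(1+t)^\varrho\le t+t^\varrho,\qquad\theta^2(1+t)^\varrho\le t^\varrho.\]

{\em Case $d\ge2$.} Here $|\Omega_{jk}|\le c\,\theta(1+t)^s|V_{jk}|$. Since $s-\si\le\varrho$,
\[\om_j^{-\si}|\Omega_{jk}|\le c\,\om_k^{-\si}(t+t^\varrho)|V_{jk}|,\qquad
\om_j^{-\si}\om_k^{\si+2\kappa}\theta\,|\Omega_{jk}|\le c\,\om_k^{2\kappa}t^\varrho|V_{jk}|.\]
Now \eqref{C1} and \eqref{C2} follow from \eqref{star2}, because $-\si<1-d/2$ and $2\kappa<\varrho-d/2$.

{\em Case $d=1$.} Since $s<r$, \eqref{prod} gives $\|\Omega\|\le c\|V\|_{\mathcal X}$, and $\La^{-\si}$ is Hilbert--Schmidt. This proves the last statement of the lemma, and hence \eqref{C1}. Moreover $|\Omega_{jk}|\le c(1+t)^s|V_{jk}|$, so that
\[\om_j^{-\si}\om_k^{\si+2\kappa}\theta\,|\Omega_{jk}|\le c\,\om_k^{2\kappa}(t+t^\varrho)|V_{jk}|.\]
As $2\kappa<1/2$, \eqref{star2} gives \eqref{C2}.

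\section{Uniform bounds for the moments}\label{s9}

We prove Lemma \ref{moments}. The first step follows \cite[Sections 8 and 9]{CGH}. With $C$ large enough, let
\[\Upsilon(u)=C-\int_D\int_0^{u(\xi)}b(\xi,y)\,dy\,d\xi,\qquad\cE(u)=\mu|\dot u|^2+|u|_1^2+2\Upsilon(u),\qquad K=\cK+2\mu\Upsilon.\]
By Hypothesis \ref{H2}, $\cE$ is comparable to $1+\mu|\dot u|^2+|u|_1^2+|u|_{L^{\lambda+1}}^{\lambda+1}$. Also $c^{-1}(\mu\cE+|u|^2)\le K\le c\,\cE$. It\^o's formula gives, for $\mu\ge0$,
\begin{equation}\label{ito}
dK\le\big(-|u|_1^2-\mu|\dot u|^2+\ip{B(u),u}+\mathrm{Tr}\,Q^2\big)dt+d\mathsf m\le(c-c^{-1}\cE)\,dt+d\mathsf m,
\end{equation}
where $d\mathsf m=\ip{u+2\mu\dot u,Q\,dw}$ and $d[\mathsf m]\le cK\,dt$. So for small $\vartheta$ the drift of $e^{\vartheta K}$ is at most $c_\vartheta-e^{\vartheta K}$. This gives the exponential bound for the heat equation, and the existence of invariant measures for $n<\infty$. It also shows that every stationary solution satisfies
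\begin{equation}\label{expK}
\E e^{\vartheta K}\le c.
\end{equation}
By \eqref{ito}, $\int_0^1\cE(u)\,dt$ then has bounded moments of all orders.

For a stationary solution, $v=u-z$ is given by $v(t)=\int_{-\infty}^tG(t-t')\pi_n(B(u)+au)\,dt'$. By \eqref{Gbounds} and H\"older's inequality,
\begin{equation}\label{gain}
\E\sup_{0\le t\le1}|v(t)|_{\beta+1}^q\le c_q\,\E|B(u(0))+au(0)|_\beta^q,\qquad q>2.
\end{equation}
We claim that $|u(0)|_1$ has bounded moments. If $\lambda=1$, this follows from \eqref{zbound} and \eqref{gain} with $\beta=0$. If $\lambda>1$, we use $\mu\ddot v+\dot v=Av+\pi_nB(v+z)+az$. Since $2(\lambda-1)\le\lambda+1$, on $[0,1]$ we have
\[\frac d{dt}\cE(v)\le|B(v+z)-B(v)+az|^2\le\mathcal Z\,\cE(v),\qquad\mathcal Z=c\sup_{[0,1]}(1+|z|_{L^\infty})^6\ge1.\]
So $\cE(v)$ grows by at most a factor $e$ on intervals of length $1/\mathcal Z$. Averaging over such an interval gives
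\begin{equation}\label{gron}
\cE(v(t))\le e\,\mathcal Z\int_0^1\cE(v)\,dt'\le c\,\mathcal Z\int_0^1(\cE(u)+\cE(z))\,dt',\qquad1/\mathcal Z\le t\le1.
\end{equation}
The claim follows by taking $t=1$.

Now $|B(u)|_1\le c(1+|u|_1)^\lambda$, so \eqref{gain} bounds $v$ in $H^2$. Thus $u$, and with it $B(u)$, is bounded in $H^{\min(r,2)}$. Two more applications of \eqref{gain} bound $u$ in $H^r$ and $v$ in $H^{r+1}\subset C^1(\bar D)$. By Lemma \ref{wronski}, $\dot v$ is bounded in $H^{r-\kappa}$. All these bounds hold for moments of every order. With \eqref{zbound}, they prove the statement for the wave equation.

For the heat equation we argue in the same way on $[0,1]$, with $z(t)=e^{-t\Gamma}u_0+\int_0^te^{-(t-t')\Gamma}\pi_nQ\,dw$. Now $v(0)=0$, so $\cE(v(t))\le c$ for $t\le1/\mathcal Z$, which complements \eqref{gron}. All bounds are polynomial in $|u_0|_r$.

\section{Proof of Theorem \ref{sharp}}\label{s10}

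Let $\mathsf A=-A+V_0$, with eigenvalues $\ell_j$ and orthonormal eigenfunctions $f_j$. Put $u_j=\ip{u,f_j}$ and $q_{jk}=\ip{Qf_j,Qf_k}$. The invariant measures are centered Gaussian. Let $g_j$ be the kernel of Section \ref{s3}, with $\ell_j$ in place of $\al_k+a$, and set
\[I_0=\int_0^\infty g_jg_k\,dt,\qquad I_1=\int_0^\infty\dot g_jg_k\,dt,\qquad I_2=\int_0^\infty\dot g_j\dot g_k\,dt.\]
Testing the equation for each kernel against the other kernel and its derivative, we find
\[\mu I_2=\ell_jI_0+I_1=\ell_kI_0-I_1,\qquad2I_2-(\ell_j-\ell_k)I_1=1/\mu.\]
So the covariance $C_\mu$ of $\Pi_1\nu_\mu$ is given by
\begin{equation}\label{cov}
(C_\mu)_{jk}=\frac{q_{jk}}{\ell_j+\ell_k+\frac\mu2(\ell_j-\ell_k)^2},
\end{equation}
and that of $\nu$ is $C_0$. Moreover $\E\dot u_ju_k=-\frac12(\ell_j-\ell_k)(C_\mu)_{jk}$ and $\mu\,\E\dot u_j^2=q_{jj}/2$.

\medskip

{\em Part 1.} The operators $Q^2$ and $\mathsf A$ have no common eigenfunction. Indeed, eigenfunctions of $A$ are non-zero almost everywhere, and $V_0$ is not constant. Hence $q_{jk}\ne0$ for some $j,k$ with $\ell_j\ne\ell_k$. The variances of $u_j+u_k$ and $\sqrt\mu\,\dot u_j+u_k$ then differ from their limits by terms of exact order $\mu$ and $\sqrt\mu$. Testing with the cosines of these variables gives the two lower bounds.

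\medskip

{\em Part 2.} By the Feldman--H\'ajek theorem (see \cite{DZ}), if the measures are not singular, then $C_0-C_\mu=C_0^{1/2}TC_0^{1/2}$ with $T$ Hilbert--Schmidt. As $V_0$ has compact support, the powers of $\mathsf A$ and $-A$ have the same domains. So $Q^2\le c\,\mathsf A^{-s}$ and
\[C_0=\int_0^\infty e^{-t\mathsf A}Q^2e^{-t\mathsf A}dt\le c\,\mathsf A^{-s-1}.\]
It is therefore enough to prove that
\begin{equation}\label{div}
\sum_{j,k}(\ell_j\ell_k)^{s+1}(C_0-C_\mu)_{jk}^2=\infty.
\end{equation}

We have $(-A-\ell_k)^mf_k=D_mf_k$, where $D_1=-V_0$ and $D_{m+1}=[-\Delta,D_m]-D_mV_0$. Here $D_m$ is a differential operator of order $m-1$ with compactly supported coefficients, so $|D_mf_k|\le c_m\ell_k^{(m-1)/2}$. For $\al,\ell\ge\al_1$, Taylor's formula gives
\[|\al^{-s}-\ell^{-s}+s\ell^{-s-1}(\al-\ell)|\le c\,\ell^{-s-2}(\al-\ell)^2+c_m\ell^{-m}|\al-\ell|^m.\]
Taking $m\ge2s+2$, we deduce from the spectral theorem that
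\begin{equation}\label{expand}
Q^2f_k=2\ell_k^{-s}\big(f_k+s\,\ell_k^{-1}V_0f_k+O(\ell_k^{-3/2})\big)\quad\text{in }H.
\end{equation}

Let $y_{jk}=(\ell_j-\ell_k)/\sqrt{\ell_k}$ and $v_{jk}=\ip{V_0f_k,f_j}$. The iterated commutators of $\mathsf A$ with $V_0$ show that $\sum_jy_{jk}^{2i}v_{jk}^2\le c$ for $i=0,1,2$, and that
\[m_k:=\sum_jy_{jk}^2v_{jk}^2=\ell_k^{-1}|2\nabla V_0\cdot\nabla f_k+f_k\Delta V_0|^2.\]
The interior heat kernel expansion gives, as $t\to0$,
\[\sum_ke^{-t\ell_k}|\nabla V_0\cdot\nabla f_k|^2\sim(2t)^{-1}(4\pi t)^{-d/2}\int_D|\nabla V_0|^2d\xi.\]
By Karamata's theorem and Weyl's law, the bounded sequence $m_k$ is thus bounded away from zero on a set $\mathcal A\subset\mathbb N$ of positive lower density. The indices with $|y_{jk}|<\vartheta$ or $|y_{jk}|>1/\vartheta$ contribute at most $c\,\vartheta^2$ to $m_k$. So, for a small $\vartheta>0$,
\[\sum_{j\in\mathcal I_k}v_{jk}^2\ge c^{-1},\qquad\mathcal I_k=\{j:\vartheta\le|y_{jk}|\le1/\vartheta\},\qquad k\in\mathcal A.\]
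For large $k$ and $j\in\mathcal I_k$, the eigenvalues $\ell_j$ and $\ell_k$ are comparable, and \eqref{cov} gives $|(C_0-C_\mu)_{jk}|\ge c_\mu^{-1}\ell_k^{-1}|q_{jk}|$. By \eqref{expand}, the sum over $j$ in \eqref{div} is then at least $c_\mu^{-1}\ell_k^{-2}$ for large $k\in\mathcal A$. Since $\ell_k\le c\,k^{2/d}$ and $d\ge4$, \eqref{div} follows.

\medskip

{\em Part 3.} Let $h\in H^6$. Then $h$ and $\mathsf Ah$ vanish at the end points, while $\mathsf A^2h=-2V_0'h'$ there. Integrating by parts, we get
\[\ell_j^3\ip{h,f_j}=-2V_0'(0)\,h'(0)f_j'(0)+O(|h|_6).\]
Recall that $\ell_j=j^2+O(1)$ and that, with a suitable choice of signs, $f_j'(0)\to+\infty$. The operator $Q$ maps $H$ into $H^6$, and the functional $\varphi\mapsto(Q\varphi)'(0)$ is not zero. Hence $\ell_j^3Qf_j/f_j'(0)$ has a non-zero limit in $H$. By \eqref{cov}, the variance of $u_j$ does not depend on $\mu\ge0$, and the correlation of $u_j$ and $u_{j+1}$ tends to
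\[\lim_{j\to\infty}\frac{2\sqrt{\ell_j\ell_{j+1}}}{\ell_j+\ell_{j+1}+\frac\mu2(\ell_{j+1}-\ell_j)^2}=\frac1{1+\mu}.\]
Consider the difference of these two coordinates, each normalized to have variance one. Its variance tends to $0$ under $\nu$ and to $2\mu/(1+\mu)$ under $\Pi_1\nu_\mu$. Equivalent Gaussian measures have comparable covariances. So the two measures are not equivalent, and hence they are singular.

\appendix
\section{Proof of Lemma \ref{ergodic}}\label{app}

{\em Part 1.} Here constants may depend on $\mu$. By Lemma \ref{moments}, the measures $\nu_\mu^n$ are tight in $\cH_1$. Since $B:H^1\to H$ is locally Lipschitz, the Galerkin solutions converge in probability when their initial data converge. So every limit point is invariant for \eqref{wave}, and it remains to prove uniqueness. We use asymptotic coupling, as in \cite{GMR}.

Let $i=0$ if $\lambda=1$, and $i=1$ otherwise. Then
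\[|(I-\pi_m)(B(u)-B(u-h))|_{i-1}\le c\,\om_m^{-1}(1+|u|_i+|h|_i)^q|h|_i.\]
Let $\nu^1$ and $\nu^2$ be ergodic invariant measures, and let $u$ start from $\nu^1$. Let $\tilde u$ start from $\nu^2$ and solve \eqref{wave} with the same noise and the additional force $\pi_m(B(u)-B(\tilde u))$. We switch this force off when the time integral of its squared norm reaches a level $R'$. Since $Q$ is invertible on $H_m$, Girsanov's theorem shows that the law of $\tilde u$ is absolutely continuous with respect to that of the stationary solution with law $\nu^2$.

The linear wave semigroup has norm at most $Ce^{-\vartheta t}$ in $\cH_i$, for some $C\ge1$ and $\vartheta>0$. So, while the force is on, the $\cH_i$ distance $\mathsf d$ between the two solutions satisfies
\[\mathsf d(t)\le Ce^{-\vartheta t}\mathsf d(0)+c\,\om_m^{-1}\int_0^te^{-\vartheta(t-t')}(1+|u|_i+\mathsf d)^q\,\mathsf d\,dt'.\]
By Lemma \ref{moments} and the ergodic theorem, for large $R$ the event
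\[\Big\{\mathsf d(0)\le R,\quad\int_0^t|u|_i^{2q}dt'\le R(1+t)\ \text{ for all }t\ge0\Big\}\]
has positive probability. On this event, if $m$ is large, Gronwall's lemma and a continuity argument give $\mathsf d(t)\le2CRe^{-\vartheta t/2}$. If $R'$ is large, the force is then never switched off. The time averages of a bounded Lipschitz function on $\cH_0$ along the two solutions converge almost surely to its means under $\nu^1$ and $\nu^2$. These limits agree on our event, so $\nu^1=\nu^2$.

\medskip

{\em Part 2.} We use Harris' theorem in the following form (see \cite{Ha,HM}). Let $P$ be a Markov kernel with $P\varpi\le\vartheta\varpi+c$, $\vartheta<1$. Assume that $\sup_{|u|,|u'|\le R}\|P(u,\cdot)-P(u',\cdot)\|_{TV}<2$ for every $R$. Then $P$ has a unique invariant measure, and there is $\bar\vartheta<1$ such that $\|(P^\star)^km\|_\varpi\le c\,\bar\vartheta^k\|m\|_\varpi$ for every signed measure $m$ of total mass zero.

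We take $P=P_3$. The first condition is in Lemma \ref{moments}. By Lemma \ref{smooth} with $\theta=\si$, after letting $n\to\infty$, there is an open ball $\mathcal O\subset H^r$ around $0$ such that $\|P_1(u,\cdot)-P_1(u',\cdot)\|_{TV}\le1$ for $u,u'\in\mathcal O$. So it suffices to show that $\inf_{|u|\le R}P_2(u,\mathcal O)>0$.

For $u_0\in H^r$, the path $(1-t)e^{tA}u_0$ joins $u_0$ to $0$ and solves the deterministic equation with a force in $C([0,1];H^r)$. The stochastic convolution has full support among the continuous $H^r$-valued paths starting from $0$. The solution depends continuously on this path and on $u_0$. Hence $P_1(\cdot,\mathcal O)$ is positive and lower semicontinuous on $H^r$, and so it is bounded below on compact sets. By \eqref{ito} and parabolic smoothing, the measures $P_1(u,\cdot)$, $|u|\le R$, are tight in $H^r$. This proves the second condition.

Finally, $\rho-\nu=\sum_{k\ge0}P_k^\star(\rho-P_1^\star\rho)$, and the stated inequality follows.

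\begin{thebibliography}{99}
\small
\bibitem{BR} V.~I. Bogachev, M. R\"ockner, Regularity of invariant measures on finite and infinite dimensional spaces and applications, J. Funct. Anal. 133 (1995).
\bibitem{BL} C.-E. Br\'ehier, Z. Lei, Strong and weak rates of convergence in the Smoluchowski--Kramers approximation for stochastic partial differential equations, arXiv:2604.14752.
\bibitem{CF} S. Cerrai, M. Freidlin, On the Smoluchowski--Kramers approximation for a system with an infinite number of degrees of freedom, Probab. Theory Related Fields 135 (2006).
\bibitem{CGH} S. Cerrai, N. Glatt-Holtz, On the convergence of stationary solutions in the Smoluchowski--Kramers approximation of infinite dimensional systems, J. Funct. Anal. 278 (2020), arXiv:1806.05319.
\bibitem{CX} S. Cerrai, M. Xie, On the small-mass limit for stationary solutions of stochastic wave equations with state dependent friction, arXiv:2309.01549.
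\bibitem{DZ} G. Da Prato, J. Zabczyk, Stochastic Equations in Infinite Dimensions, second edition, Cambridge University Press, 2014.
\bibitem{DR} A. Debussche, M. Romito, Existence of densities for the 3D Navier--Stokes equations driven by Gaussian noise, Probab. Theory Related Fields 158 (2014).
\bibitem{Dr} B.~K. Driver, Integration by parts for heat kernel measures revisited, J. Math. Pures Appl. 76 (1997).
\bibitem{EL} K.~D. Elworthy, X.-M. Li, Formulae for the derivatives of heat semigroups, J. Funct. Anal. 125 (1994).
\bibitem{FT} J. Forlano, L. Tolomeo, Quasi-invariance of the Gaussian measure for the two-dimensional stochastic cubic nonlinear wave equation, arXiv:2409.20451.
\bibitem{GMR} N. Glatt-Holtz, J.~C. Mattingly, G. Richards, On unique ergodicity in nonlinear stochastic partial differential equations, J. Stat. Phys. 166 (2017).
\bibitem{Gr} P. Grisvard, Caract\'erisation de quelques espaces d'interpolation, Arch. Rational Mech. Anal. 25 (1967).
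\bibitem{GOTW} T.~S. Gunaratnam, T. Oh, N. Tzvetkov, H. Weber, Quasi-invariant Gaussian measures for the nonlinear wave equation in three dimensions, arXiv:1808.03158.
\bibitem{Ha} M. Hairer, Convergence of Markov Processes, lecture notes, 2021.
\bibitem{HM} M. Hairer, J.~C. Mattingly, Yet another look at Harris' ergodic theorem for Markov chains, Progr. Probab. 63 (2011), 109--117.
\bibitem{LLX} S. Liu, W. Liu, L. Xu, Long term convergence rate of Smoluchowski--Kramers approximation by Stein's method, arXiv:2602.00875.
\bibitem{MR} P. Monmarch\'e, M. Ramil, Overdamped limit at stationarity for non-equilibrium Langevin diffusions, arXiv:2110.01238.
\bibitem{MSV} Y. Mori, C. Sintavanuruk, T.-S.~P. Van, Sharp stationary advection-diffusion approximation for kinetic Langevin dynamics in arbitrary dimension, arXiv:2612.28942.
\bibitem{N} H.~D. Nguyen, The small mass limit for long time statistics of a stochastic nonlinear damped wave equation, arXiv:2208.13287.
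\bibitem{Nu} D. Nualart, The Malliavin Calculus and Related Topics, second edition, Springer, 2006.
\bibitem{OT} T. Oh, N. Tzvetkov, Quasi-invariant Gaussian measures for the two-dimensional defocusing cubic nonlinear wave equation, arXiv:1703.10718.
\bibitem{RS} T. Runst, W. Sickel, Sobolev Spaces of Fractional Order, Nemytskij Operators, and Nonlinear Partial Differential Equations, de Gruyter, 1996.
\end{thebibliography}

\end{document}
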